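# The Jones square function of an arbitrary set: a Wiener criterion and the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villa proved that the tangent points of a lower content $d$-regular set in $\mathbb R^n$ are, up to a null set, the points where the Azzam–Schul content $\beta_p$ numbers are square summable. We show that, for an arbitrary subset of a Hilbert space, this summability is governed by a Wiener-type test on the content of the set in cones. This holds for $2\le p<2d/(d-2)$, and for all $0<p<2d/(d-2)$ if the planes pass through the centre of the ball. At $p=2d/(d-2)$ the tangent point theorem fails even for $C^1$ graphs, and we find the exact correction that restores it.

## 1. Introduction

Throughout, $H$ is a real separable Hilbert space and $1\le d<\dim H$ is an integer. A *plane* is an affine $d$-plane, $V$ denotes a $d$-dimensional linear subspace, and balls are open. We write $\mathcal H^d_\infty(A)=\inf\sum_i(\operatorname{diam}A_i)^d$, the infimum over countable covers of $A$, and $\mathcal H^d$ for the corresponding Hausdorff measure. Put $p_*=2d/(d-2)$ if $d\ge3$, and $p_*=\infty$ otherwise.

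For an outer measure $\nu$, a ball $B=B(x,r)$, a function $h\ge0$ and $0<p<\infty$, let
$$\|h\|_{\nu,p,B}=\Big(r^{-d}\int_0^\infty\nu(B\cap\{h>t\})\,t^{p-1}dt\Big)^{1/p},\qquad \beta_{\nu,p}(x,r;L)=\Big\|\frac{\operatorname{dist}(\cdot,L)}r\Big\|_{\nu,p,B}.$$
The ordinary and the centred coefficients are
$$\beta_{\nu,p}(x,r)=\inf_L\beta_{\nu,p}(x,r;L),\qquad \hat\beta_{\nu,p}(x,r)=\inf_{L\ni x}\beta_{\nu,p}(x,r;L).$$
For $E\subset H$ let $\nu_E(A)=\mathcal H^d_\infty(E\cap A)$, and write $\beta_{E,p}$ and $\hat\beta_{E,p}$ when $\nu=\nu_E$. Then $\beta_{E,p}$ is the coefficient of Azzam and Schul [AS]. (They stop the integral at $t=1$, which changes the infimum by a factor of at most 2.) We study the condition
$$\int_0^1\beta_{E,p}(x,r)^2\,\frac{dr}r<\infty.\tag{J}$$

Let $\beta_{E,\infty}(x,r)=\inf_L\sup_{y\in E\cap B(x,r)}\operatorname{dist}(y,L)/r$. A point $x\in E$ is a *tangent point* if this supremum tends to $0$ as $r\to0$ for one fixed plane $L$. The set $E$ is *lower content regular* if $\nu_E(B(x,r))\ge cr^d$ for $x\in E$ and $0<r<\operatorname{diam}E$.

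### Previous results

* Bishop and Jones [BJ] characterised the tangent points of a planar Jordan curve by square summability of $\beta_\infty$. Fang [Fa] showed that $\beta_\infty$ cannot be used when $d\geq3$.
* Villa [Vi] proved that if $E\subset\mathbb R^n$ is lower content regular and $1\le p<p_*$, then $\mathcal H^d$-a.e. $x\in E$ is a tangent point if and only if (J) holds.
* Hyde and Villa [HV] characterised the tangent points of arbitrary $E\subset\mathbb R^n$, for the same exponents. They replace $\beta_{E,p}$ by a larger coefficient, built from a modified content which treats every set as lower regular. Their theorem does not say where (J) holds. Hyde [Hy] proved related travelling salesman theorems in Hilbert space.
* A measure $\mu$ on $\mathbb R^n$ with positive finite upper density is rectifiable if and only if its $\beta_{\mu,2}$ square function is finite a.e. [AT, T1]. Sufficiency holds in Hilbert space [ENV]. Tolsa [T2] showed that the characterisation fails for $p\ne2$. For $1\le p<2$, sufficiency is known under the extra assumption of positive lower density [Pa, BS].

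The arXiv versions of [Vi] and [HV] include $p=p_*$ in their main statements. Theorem D shows that for $d\ge3$ this case is false.

### New results

For $0<s<1$ let
$$X_{V,s}(x,r)=\{y\in B(x,r):\operatorname{dist}(y-x,V)>s|y-x|\}.$$
Consider the Wiener-type condition
$$\int_0^1\Big(\frac{\mathcal H^d_\infty(E\cap X_{V,s}(x,r))}{r^d}\Big)^{2/p}\frac{dr}r<\infty.\tag{W}$$
This integral is a content version of Dąbrowski's conical energy [Da].

**Theorem A.** *Let $E\subset H$ be any set and $0<p<p_*$. For $\mathcal H^d$-a.e. $x\in E$ the following are equivalent.*

* (a) $\int_0^1\hat\beta_{E,p}(x,r)^2\,dr/r<\infty$.
* (b) *(J) holds and $\hat\beta_{E,p}(x,r)\to0$ as $r\to0$.*
* (c) *(J) holds and $\liminf_{r\to0}r^{-d}\nu_E(B(x,r))>0$.*
* (d) *(W) holds for some $V$ and some $s\in(0,1)$.*
* (e) *There is $V$ such that (W) holds for every $s\in(0,1)$.*

*The set of such points is $d$-rectifiable. If $p\ge2$, these conditions are also equivalent, almost everywhere, to (J) alone.*

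No regularity, measurability or $\sigma$-finiteness is assumed. The last assertion needs $p\ge2$. Indeed, Tolsa's purely unrectifiable set [T2, Theorem 1.1] satisfies (J) a.e. for $d=1$ and $1\le p<2$, because content is at most measure.

The theorem applies where there are no tangent points. For example, take $[0,1]^d\times\{0\}\subset\mathbb R^{d+1}$. For each $k$ and each dyadic subcube of side $2^{-k}$, add the concentric cube of side $\varepsilon_k2^{-k}$ lifted to height $2^{-k}$, where $0<\varepsilon_k\le1$. No point of the base is a tangent point. By Theorem A, (J) holds a.e. on the base exactly when $\sum\varepsilon_k^{2d/p}<\infty$.

**Corollary B.** *Let $E\subset H$ and $0<p<p_*$. Then $\mathcal H^d$-a.e. $x\in E$ is a tangent point if and only if (J) holds and $\beta_{E,\infty}(x,r)\to0$. If $E$ is lower content regular, the last condition can be omitted.*

This extends Villa's characterisation to Hilbert space and to $0<p<1$. It also weakens the sufficient condition of [HV], whose coefficient dominates both $\beta_{E,p}(x,r)$ and $\beta_{E,\infty}(x,r/2)^{d+1}$ up to constants.

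For measures, centring the planes removes Tolsa's obstruction for $p<2$, with no lower density assumption.

**Theorem C.** *Let $0<p\le2$. Let $\mu$ be a finite Borel measure on $H$ with $0<\limsup_{r\to0}r^{-d}\mu(B(x,r))<\infty$ for $\mu$-a.e. $x$. Then $\mu$ is $d$-rectifiable if and only if $\int_0^1\hat\beta_{\mu,p}(x,r)^2\,dr/r<\infty$ for $\mu$-a.e. $x$.*

Finally, let $d\ge3$ and let $\omega:[0,\infty)\to[0,1]$ be nondecreasing. Put
$$m_L(t)=r^{-d}\nu_E(\{y\in B(x,r):\operatorname{dist}(y,L)>tr\}),$$
$$\beta_{E,\omega}(x,r)=\inf_L\Big(\int_0^\infty m_L(t)\,\omega(m_L(t))^{p_*}\,t^{p_*-1}dt\Big)^{1/p_*}.$$
For $\omega\equiv1$ this is $\beta_{E,p_*}$.

**Theorem D.** *Let $d\ge3$.*

1. *If $\int_0^1\omega(m)^2\,dm/m<\infty$, then $\int_0^1\beta_{E,\omega}(x,r)^2\,dr/r<\infty$ at $\mathcal H^d$-a.e. tangent point of every $E\subset H$.*
2. *Otherwise there is a compact $C^1$ graph $E\subset\mathbb R^{d+1}$ for which this integral is infinite on a set of positive $\mathcal H^d$ measure.*

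*In particular, Theorem A and Corollary B fail for $p_*\le p<\infty$. For $\omega(m)=\log^{-\gamma}(e+1/m)$ with $\gamma\geq 0$, Corollary B holds with $\beta_{E,\omega}$ in place of $\beta_{E,p}$ if and only if $\gamma>1/2$.*

These logarithmic coefficients dominate $\beta_{E,p}$ for every $p<p_*$. So part 1 strengthens Villa's theorem in its original setting as well.

## 2. Preliminaries

Put $r_k=2^{-k}$. An outer measure has *growth $M$* if every ball of radius $r$ has mass at most $Mr^d$. Thus $\nu_E$ has growth $2^d$. A compact set $F$ is *admissible* if $\mu_F:=\mathcal H^d|_F$ is nonzero and has growth $M$ for some $M$.

A set is *rectifiable* if countably many Lipschitz images of $\mathbb R^d$ cover it up to an $\mathcal H^d$-null set. As in $\mathbb R^n$, the theorems of Rademacher and Kirszbraun allow us to use graphs of 1-Lipschitz maps $V\to V^\perp$ instead. A measure is rectifiable if it is carried by a rectifiable set and is absolutely continuous with respect to $\mathcal H^d$.

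We use the following known results.

**(K1)** Every Borel subset of $H$ of positive $\mathcal H^d$ measure contains a compact set of positive finite measure [Ho]. By the upper density theorem [Fe, 2.10.19], a Borel set of $\sigma$-finite measure is, up to a null set, a countable union of admissible sets. So a Borel set with no admissible subset is null.

**(K2)** [ENV, Corollary 2.3, rescaled.] Let $\sigma=b\sum_is_i^d\delta_{x_i}$, where the balls $B(x_i,s_i)$ are disjoint, $s_i<R$, and all $x_i$ lie in one ball of radius $R$. Then for every $t>0$,
$$\sigma(H)\le c_d(b+t)R^d+\sigma\Big(\Big\{x:\int_0^{2R}\beta_{\sigma,2}(x,r)^2\frac{dr}r>t\Big\}\Big).$$

**(K3)** [ENV, Corollary 2.7.] An admissible set $F$ is rectifiable if $\int_0^1\beta_{\mu_F,2}(x,r)^2\,dr/r<\infty$ for a.e. $x\in F$.

**(K4)** [Do] For a compactly supported Lipschitz function $f:\mathbb R^d\to\mathbb R$,
$$\int_{\mathbb R^d}\int_0^\infty\Big(\inf_{A\text{ affine}}r^{-d-2}\int_{B(u,r)}|f-A|^2\Big)\frac{dr}r\,du\le C_d\|\nabla f\|_2^2.$$
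Summing over coordinates gives the same for Hilbert-valued $f$.

We omit subscripts when they are clear. Two elementary inequalities hold for any outer measure and any $\varepsilon>0$:
$$\nu(B\cap\{h>t\})\le p\,t^{-p}r^d\|h\|_p^p,\tag{2.1}$$
$$\Big\|\sum_{i\ge0}h_i\Big\|_p\le C_{p,\varepsilon}\sup_{i\ge0}2^{\varepsilon i}\|h_i\|_p.\tag{2.2}$$
For (2.2), use $\{\sum h_i>t\}\subset\bigcup_i\{h_i>(1-2^{-\varepsilon/2})2^{-\varepsilon i/2}t\}$.

Suppose $\nu(B(x,r))\le Mr^d$. Then (2.1) gives $\|h\|_q\lesssim\|h\|_p$ for $q\le p$, and translating a plane gives
$$\hat\beta(x,r)\lesssim\beta(x,r;L)+\operatorname{dist}(x,L)/r.\tag{2.3}$$

Write $\kappa_{V,s}(x,r)=r^{-d}\nu(X_{V,s}(x,r))$. Each of $\phi=\beta,\hat\beta,\kappa$ satisfies $\phi(x,r)\lesssim\phi(x,r')$ for $r\le r'\le2r$. Hence our integral conditions are equivalent to the corresponding sums over the radii $r_k$, and they force the integrands to tend to $0$.

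**Lemma 1.** *For any $E\subset H$, the set $E^*=\{x\in H:\limsup_{r\to0}r^{-d}\nu_E(B(x,r))>1/2\}$ is Borel. Moreover:*

1. $\mathcal H^d(E\setminus E^*)=0$.
2. *If $F\subset E^*$ is admissible, then $\mu_F(U)\le C_F\,\nu_E(U)$ for every open $U$.*

*Proof.* The function $x\mapsto\sup_{r<\rho}r^{-d}\nu_E(B(x,r))$ is lower semicontinuous, so $E^*$ is Borel.

(1) The set $E\setminus E^*$ is a countable union of sets $Z$ such that, for some $\rho>\operatorname{diam}Z$, we have $\nu_E(B(x,r))\le\frac34r^d$ for all $x\in Z$ and $r\le\rho$. Every $A\subset Z$ then satisfies $\mathcal H^d_\infty(A)\le\frac34(\operatorname{diam}A)^d$. Summing over a cover gives $\mathcal H^d_\infty(Z)\le\frac34\mathcal H^d_\infty(Z)$, so $Z$ is null.

(2) Cover $E\cap U$ by nonempty sets $A_i$ of diameters $t_i$ with $\sum t_i^d<\infty$. Choose $z_i\in A_i$ and put $\tau=\sum t_i^d\delta_{z_i}$. For $x\in F\cap U$ choose $r\le1$ with $B(x,r)\subset U$ and $\nu_E(B(x,r))>r^d/2$.

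If some $A_i$ meeting $B(x,r)$ has $t_i\ge r$, then $x\in B(z_i,2t_i)$. Otherwise $\tau(B(x,2r))>r^d/2$. By the growth of $\mu_F$, points of the first kind have measure $\lesssim\sum t_i^d$. The same holds for points of the second kind, by the $5r$-covering lemma. ∎

Applying part 1 to an admissible set $F$ gives:
$$\text{there are arbitrarily small balls with }\mu_F(B(x,\rho))>\rho^d/2.\tag{2.4}$$

The next lemma is a version of a standard general position argument.

**Lemma 2.** *Let $\nu$ have growth $M$, and suppose $\nu(B(x,r))\ge\theta r^d$. For all planes $L,L'$ and all $y\in B(x,r)$,*
$$|\operatorname{dist}(y,L)-\operatorname{dist}(y,L')|\le C(d,p,M,\theta)\,r\,\big(\beta_{\nu,p}(x,r;L)+\beta_{\nu,p}(x,r;L')\big).$$

*Proof.* Take $r=1$, and let $b$ be any number larger than the sum in parentheses. By (2.1), for large $C$ the set $G$ of points of $B(x,1)$ within $Cb$ of both planes has $\nu(G)\ge\theta/2$.

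The part of $B(x,1)$ within $\eta$ of an affine subspace of dimension less than $d$ is covered by $C_d\eta^{1-d}$ balls of radius $2\eta$. Its mass is therefore less than $\theta/2$ for a suitable $\eta=\eta(d,M,\theta)$. So we can choose $y_0,\dots,y_d\in G$, each at distance at least $\eta$ from the affine span of the preceding ones. Let $P$ be the plane they span.

Each unit vector parallel to $P$ is a combination of the $y_i-y_0$ with bounded coefficients. It is thus within $Cb$ of the direction space of $L$. Both direction spaces have dimension $d$, so their orthogonal projections differ in norm by at most $Cb$. Hence
$$|\operatorname{dist}(y,L)-\operatorname{dist}(y,P)|\le\operatorname{dist}(y_0,L)+Cb|y-y_0|\lesssim b.$$
The same holds for $L'$. ∎

**Lemma 3.** *Let $\nu$ have growth $M$, and suppose $\nu(B(x,r_k))\ge\theta r_k^d$ for $k_0\le k\le k_1$. Then*
$$\sum_{k=k_0}^{k_1}\hat\beta(x,r_k)^2\le C(d,p,M,\theta)\Big(\sum_{k=k_0}^{k_1}\beta(x,r_k)^2+\hat\beta(x,r_{k_1})^2\Big).$$

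*Proof.* Take any planes $L_k$ with $x\in L_{k_1}$, and put $b_k=\beta(x,r_k;L_k)$. Lemma 2 on $B(x,r_{k+1})$ gives
$$\operatorname{dist}(x,L_k)\le\operatorname{dist}(x,L_{k+1})+Cr_k(b_k+b_{k+1}).$$
By (2.3), $\hat\beta(x,r_k)\lesssim\sum_{j=k}^{k_1}2^{k-j}b_j$. Apply Young's inequality and take the infimum over the planes. ∎

The following lemma is Federer's; see [Ma, Lemma 15.14]. We recall the proof to show that it works in $H$.

**Lemma 4.** *Let $F$ be admissible, and fix $V$ and $s$. Suppose $\mu_F(X_{V,s}(x,r))=o(r^d)$ for every $x\in F$. Then some Lipschitz graph over $V$ meets $F$ in positive measure.*

*Proof.* Suppose not. Let $\pi$ be the orthogonal projection onto $V$ and $\lambda=\sqrt{1-s^2}$. The cone is then given by $|\pi(y-x)|<\lambda|y-x|$. By Egorov's theorem we may shrink $F$ so that the hypothesis holds uniformly. Given $\eta>0$, (2.4) provides a ball $B_0$ of radius $\rho$ such that $\mu_F(B_0)>\rho^d/2$ and $\mu_F(X_{V,s}(x,r))\le\eta r^d$ for $x\in F$, $r\le6\rho$.

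For $x\in A:=F\cap B_0$, consider the points $y\in A$ with $|\pi(y-x)|<\frac\lambda8|y-x|$. The $x$ for which there is no such $y$ lie on a Lipschitz graph over $V$, so they form a null set. For any other $x$, let $t=t(x)\in(0,2\rho]$ be the supremum of $|y-x|$ over these $y$. Choose one of them, $x'$, with $|x'-x|>t/2$.

Let $y\in A$ and $|\pi(y-x)|<\lambda t/8$. Then $|y-x|\le t$, by the definition of $t$. Also $|\pi(y-x')|<\lambda t/4$, and one of $|y-x|$, $|y-x'|$ exceeds $t/4$. Thus $y\in X_{V,s}(x,3t)\cup X_{V,s}(x',3t)$. So the part of $A$ over the ball $B_V(\pi x,\lambda t/8)\subset V$ has measure at most $2\eta(3t)^d$.

The $5r$-covering lemma, applied in $V$ to the balls $B_V(\pi x,\lambda t(x)/40)$, now gives $\mu_F(A)\le C(d,\lambda)\eta\rho^d$. This is a contradiction for small $\eta$. ∎

## 3. Rectifiability without a lower density assumption

**Proposition 5.** *Let $F$ be admissible, $\mu=\mu_F$ and $0<p<\infty$. Suppose that for a.e. $x\in F$ we have $\int_0^1\beta_{\mu,p}(x,r)^2dr/r<\infty$ and $\hat\beta_{\mu,p}(x,r)\to0$. Then $F$ is rectifiable.*

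As in Naber–Valtorta [NV], we use only balls of large density. On these balls the centred coefficients control the distance of individual points to an approximating plane, so the value of $p$ does not matter.

*Proof.* Write $\beta=\beta_{\mu,p}$ and $\hat\beta=\hat\beta_{\mu,p}$, and let $\mu$ have growth $M$.

Suppose that $\mu(B(x,10r))\ge\theta r^d$, and let $y\in B(x,r)$. Apply Lemma 2 on $B(x,10r)$ to planes $L\ni x$ and $L'\ni y$, and take the infimum over $L'$. This gives
$$\operatorname{dist}(y,L)\lesssim r\big(\beta(x,20r;L)+\hat\beta(y,20r)\big).$$
Hence, for every finite Borel measure $\sigma$,
$$\beta_{\sigma,2}(x,r)^2\le \frac{C(d,p,M,\theta)}{r^d}\int_{B(x,r)\setminus\{x\}}\big(\hat\beta(x,20r)^2+\hat\beta(y,20r)^2\big)\,d\sigma(y).\tag{3.1}$$

The hypotheses pass to compact subsets of $F$ of positive measure. By exhaustion, it suffices to find one rectifiable subset of positive measure. By Egorov's theorem we may also assume that
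$$\sup_{x\in F}\Big(\sum_{k\ge n}\beta(x,r_k)^2+\sup_{k\ge n}\hat\beta(x,r_k)^2\Big)\to0\quad\text{as }n\to\infty.\tag{3.2}$$

*Step 1: $\mu$ has positive lower density on a set of positive measure.*

Suppose instead that $\liminf_{r\to0} r^{-d}\mu(B(x,r))=0$ a.e. We will choose $\theta\in(0,2^{-10d-1})$ depending only on $d$, and then $\varepsilon>0$ depending on $d,p,M,\theta$. Translating and dilating $F$ does not change $M$. So by (2.4) we may assume that $\mu(B(0,1))>1/2$, and that the quantity in (3.2) is at most $\varepsilon$ for $n=-10$.

For a.e. $x\in F\cap B(0,1)$ there is a largest dyadic radius $\rho_x\le1$ with $\mu(B(x,\rho_x))<\theta\rho_x^d$. Since $B(x,2)\supset B(0,1)$, we have $\mu(B(x,r))\ge\theta r^d$ for every dyadic $r\in[2\rho_x,2^{10}]$. Lemma 3 gives
$$\int_{2\rho_x}^{2^{10}}\hat\beta(x,r)^2\frac{dr}r\le C\varepsilon.\tag{3.3}$$
In this step, $C$ and $C_1$ depend only on $d,p,M,\theta$.

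By the $5r$-covering lemma there are finitely many such points $x_i$, with radii $\rho_i$, such that the balls $B(x_i,\rho_i/5)$ are disjoint and $\sum\mu(B(x_i,\rho_i))>1/2$. Put
$$\sigma=\sum_i\rho_i^d\delta_{x_i},\qquad D=\max_i\sup_{\rho_i/5\le r\le2}r^{-d}\sigma(B(x_i,r))<\infty.$$
Each ball $B(x_i,2)$ contains every atom. Hence $\sigma(B(x_i,r))\le Dr^d$ for all $r\ge\rho_i/5$, and
$$D\ge2^{-d-1}/\theta.\tag{3.4}$$

Fix $B=B(x_l,R)$ with $\rho_l/5\le R\le2$, and let $\sigma'=\sigma|_B$. By disjointness, $\rho_i/5\le R$ whenever $x_i\in B$.

Let $r\le2R$. If $B(x_i,r)$ contains no other atom, then $\beta_{\sigma',2}(x_i,r)=0$. Otherwise $r>\rho_i/5$, so $\mu(B(x_i,10r))\ge\theta r^d$ and (3.1) applies. By symmetry in the two atoms,
$$\int\beta_{\sigma',2}(x,r)^2d\sigma'(x)\le\frac C{r^d}\sum_{\substack{x_i,x_j\in B\\0<|x_i-x_j|<r}}\rho_i^d\rho_j^d\,\hat\beta(x_i,20r)^2\le CD\sum_{\substack{x_i\in B\\ \rho_i<5r}}\rho_i^d\,\hat\beta(x_i,20r)^2.$$
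Integrating in $r$ and using (3.3), we get
$$\int\int_0^{2R}\beta_{\sigma',2}(x,r)^2\frac{dr}r\,d\sigma'(x)\le C_1\varepsilon D\,\sigma(B).$$

Apply (K2) to $\sigma'$ with $s_i=\rho_i/10$, $b=10^d$ and $t=2C_1\varepsilon D$. By Chebyshev's inequality the last term in (K2) is at most $\sigma(B)/2$. Taking the supremum over $B$ gives
$$D\le2c_d(10^d+2C_1\varepsilon D).$$
For small $\varepsilon$ it follows that $D\le4c_d10^d$. This contradicts (3.4) if $\theta$ is small in terms of $d$.

*Step 2: conclusion.*

By Step 1 there are an admissible $G\subset F$ and $\theta'>0$ with $\mu(B(x,r))\ge\theta' r^d$ for $x\in G$ and $r\le32$. By Lemma 3 and (3.2), $\int_0^{20}\hat\beta(x,r)^2dr/r$ is bounded on $G$. Use (3.1) with $\sigma=\mu_G$, Fubini's theorem and the growth bound. We obtain
$$\int_G\int_0^1\beta_{\mu_G,2}(x,r)^2\frac{dr}r\,d\mu(x)\lesssim\int_G\int_0^{20}\hat\beta(x,r)^2\frac{dr}r\,d\mu(x)<\infty.$$
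By (K3), $G$ is rectifiable. ∎

## 4. From cones to the square function

**Proposition 6.** *Let $\nu$ be an outer measure, $0<p<p_*$ and $0<s<1$. Let $F_0$ be a compact subset of a Lipschitz graph over $V$. Suppose that for every $z\in F_0$,*
$$\nu(B(z,r))\le Mr^d\ \text{ for all }r>0,\qquad\sum_{k\ge0}\kappa_{V,s}(z,r_k)^{2/p}\le M.$$
*Then $\sum_{k\ge0}\hat\beta_{\nu,p}(x,r_k)^2<\infty$ for $\mathcal H^d$-a.e. $x\in F_0$.*

Comparison with a Lipschitz graph is the strategy of [BJ] and [Vi]. Here the cones need not be empty, and $\nu$ need not be lower regular.

*Proof.* Identify $V$ with $\mathbb R^d$, write $|\cdot|$ for Lebesgue measure on it, and let $\pi$ be the orthogonal projection onto $V$. Write $F_0=g(K_0)$, where $g(u)=u+f(u)$ and $f:V\to V^\perp$ is Lipschitz. After a cutoff, $f$ has compact support. Put $\Lambda=\operatorname{Lip}g\ge1$ and $\lambda=\sqrt{1-s^2}$. Constants may depend on $d,p,s,\Lambda,M$.

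Fix $N$ with $2^N>4\Lambda\sqrt d/\lambda$. Let $\mathcal Q_j$ be the family of half-open dyadic cubes of $V$ of side $r_{j+N}$. Then
$$\Lambda\operatorname{diam}Q<\lambda r_j/4\qquad(Q\in\mathcal Q_j).\tag{4.1}$$

By the Lebesgue density theorem, $K_0$ is, up to a null set, a countable union of compact sets $K$ with the following property. For some $k_0\ge N$, every $Q\in\mathcal Q_j$ with $j\ge k_0$ that meets $K$ satisfies $|Q\cap K_0|\ge|Q|/2$. Fix such a $K$. It suffices to prove the conclusion a.e. on $F=g(K)$. From now on, all generations $j,k$ are at least $k_0$.

Put $\delta(y)=\operatorname{dist}(y,F)$. Comparing $y$ with a nearest point of $F$ gives
$$|y-g(\pi y)|\le(1+\Lambda)\delta(y).\tag{4.2}$$
For $Q\in\mathcal Q_j$ define
$$T_Q=\{y:\pi y\in Q,\ \delta(y)\le r_j\},\qquad Y_Q=\{y\in T_Q:\delta(y)>r_{j+1}\},\qquad c_Q=r_j^{-d}\nu(Y_Q).$$
By (4.1) and (4.2), $T_Q$ lies in a ball of radius $Cr_j$ centred on $F$. So $\nu(T_Q)\lesssim r_j^d$ and $c_Q\lesssim1$.

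*Step 1: $\sum_Qc_Q^{2/p}|Q|<\infty$.*

Suppose $Q\in\mathcal Q_j$ misses $K$ and $Y_Q\ne\emptyset$. Then $\operatorname{dist}(\cdot,K)\approx r_j$ on the concentric cube $\frac12Q$. These half cubes therefore have bounded overlap and lie in a bounded set. Hence
$$\sum_{Q\cap K=\emptyset,\ Y_Q\ne\emptyset}|Q|<\infty.\tag{4.3}$$

Suppose now that $Q\in\mathcal Q_j$ meets $K$. Let $w\in Q$ and $y\in Y_Q$. By (4.1) and (4.2),
$$r_j/4<|y-g(w)|\le(2+\Lambda)r_j,\qquad|\pi y-w|<\lambda r_j/4.$$
Therefore
$$Y_Q\subset X_{V,s}(g(w),r_{j-N})\quad\text{for all }w\in Q.\tag{4.4}$$
It follows that
$$\sum_{Q\cap K\ne\emptyset}c_Q^{2/p}|Q|\le2\int_{K_0}\sum_{Q\ni w,\ Q\cap K\ne\emptyset}c_Q^{2/p}\,dw\lesssim |K_0|.$$
Together with (4.3), this completes Step 1.

*Step 2: a pointwise bound.*

For $Q\in\mathcal Q_j$ let $B_Q\subset V$ be the concentric ball of radius $4r_j$. Let $A_Q$ be the best affine approximation to $f$ in $L^2(B_Q)$, and put
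$$a_Q=\Big(r_j^{-d-2}\int_{B_Q}|f-A_Q|^2\Big)^{1/2},\qquad h_j=\sum_{Q\in\mathcal Q_j}\big(a_Q\mathbf 1_{T_Q}+\mathbf 1_{Y_Q}\big).$$
Then $a_Q\lesssim1$, and $\sum_Qa_Q^2|Q|<\infty$ by (K4).

Fix $x=g(u)\in F$ and $k$. Let $A$ be the best affine approximation to $f$ in $L^2(B_V(u,r_k))$, and let $L$ be its graph. We claim that
$$\frac{\operatorname{dist}(y,L)}{r_k}\lesssim\sum_{i\ge0}2^{-i}h_{k+i}(y)\qquad\text{for }y\in B(x,r_k).\tag{4.5}$$

Let $w=\pi y$, and let $Q_j\in\mathcal Q_j$ contain $w$. Then $B_V(u,r_k)\subset B_{Q_k}$ and $B_{Q_{j+1}}\subset B_{Q_j}$. For affine maps on a ball, the supremum and the $L^2$ average are comparable. So
$$|A(w)-A_{Q_k}(w)|\lesssim r_ka_{Q_k},\qquad|A_{Q_j}(w)-A_{Q_{j+1}}(w)|\lesssim r_ja_{Q_j},$$
and $A_{Q_j}(w)\to f(w)$. With (4.2), this yields
$$\operatorname{dist}(y,L)\lesssim\delta(y)+\sum_{j\ge k}r_ja_{Q_j}.$$
If $\delta(y)=0$, then $y\in T_{Q_j}$ for all $j$, and (4.5) follows. Otherwise $y\in Y_{Q_J}$ for some $J\ge k$, and $y\in T_{Q_j}$ for $k\le j\le J$. Since $\delta(y)+\sum_{j>J}r_ja_{Q_j}\lesssim r_J$, (4.5) follows again.

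*Step 3: summation.*

Put $e_Q=a_Q+c_Q^{1/p}$, so that $\sum e_Q^2|Q|<\infty$. Let $\mathcal Q_{i,k}(u)$ consist of the cubes of $\mathcal Q_{k+i}$ that meet $B_V(u,r_k)$. There are $O(2^{id})$ of them. Define
$$S_{i,k}(u)=\Big(2^{-id}\sum_{Q\in\mathcal Q_{i,k}(u)}e_Q^2\Big)^{1/2}.$$
A given $Q\in\mathcal Q_{k+i}$ is counted for a set of $u$ of measure $O(2^{id}|Q|)$. Hence
$$\sum_k\int_VS_{i,k}(u)^2du\lesssim\sum_Qe_Q^2|Q|\qquad\text{uniformly in }i.\tag{4.6}$$

Let $\zeta=d\max(0,\frac12-\frac1p)$. The hypothesis $p<p_*$ says exactly that $\zeta<1$. On $B=B(x,r_k)$, subadditivity of $\nu$ gives
$$\|h_{k+i}\|_{\nu,p,B}\lesssim\Big(2^{-id}\sum_{Q\in\mathcal Q_{i,k}(u)}e_Q^p\Big)^{1/p}\lesssim2^{i\zeta}S_{i,k}(u).$$
The last step is Hölder's inequality if $p\le2$, and the inclusion $\ell^2\subset\ell^p$ if $p\ge2$. By (4.5) and (2.2) with $\varepsilon=(1-\zeta)/2$,
$$\beta(x,r_k;L)^2\lesssim\sum_{i\ge0}2^{-i(1-\zeta)}S_{i,k}(u)^2.$$
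Taking $y=x$ in (4.5) also gives
$$\frac{\operatorname{dist}(x,L)^2}{r_k^2}\lesssim\sum_{i\ge0}2^{-i}\sum_{Q\in\mathcal Q_{k+i}}a_Q^2\mathbf 1_Q(u).$$
Summed over $k$, both right-hand sides are integrable in $u$, by (4.6) and $\sum a_Q^2|Q|<\infty$. Now (2.3) completes the proof. ∎

## 5. Proofs of Theorem A, Corollary B and Theorem C

### Proof of Theorem A

Let $\nu=\nu_E$. Let $P_a,\dots,P_e,P_J$ be the subsets of $E^*$ on which the respective conditions hold. By Lemma 1 it suffices to compare these sets. Lemma 3 and the bound $\hat\beta\lesssim1$ give $P_c\subset P_a$. So
$$P_c\subset P_a\subset P_b\subset P_J,\qquad P_e\subset P_d.\tag{5.1}$$

*Step 0: measurability.* Let $\phi_k(x)$ be one of $\beta(x,r_k)$, $\hat\beta(x,r_k)$ or $r_k^{-d}\nu(B(x,r_k))$. Its upper semicontinuous envelope $\bar\phi_k$ is Borel and satisfies $\phi_k\le\bar\phi_k\lesssim\phi_{k-1}$. For $\hat\beta$ this uses (2.3). Hence $P_a,P_b,P_c,P_J$ are Borel.

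If $s'<s$ and $|x'-x|<\eta<r$, then
$$X_{V,s}(x',r)\subset X_{V,s'}(x,2r)\cup B\big(x,2\eta/(s-s')\big).$$
So the envelope of $\kappa$ satisfies $\bar\kappa_{V,s}(x,r_k)\le2^d\kappa_{V,s'}(x,r_{k-1})$. Also $X_{V',s}\subset X_{V,s'}$ when $V'$ is close enough to $V$. Therefore $P_d$ is the union of the Borel sets
$$\Big\{x\in E^*:\sum_{k\ge0}\bar\kappa_{V,s}(x,r_k)^{2/p}\le M\Big\},\tag{5.2}$$
where $V$ ranges over a countable dense family, $s$ over the rationals in $(0,1)$, and $M$ over $\mathbb N$.

*Step 1: let $F$ be admissible, with $F\subset P_b$, or with $p\ge2$ and $F\subset P_J$. Then a.e. point of $F$ lies in $P_c\cap P_e$.*

By Lemma 1, the coefficients of $\mu_F$ are bounded by constant multiples of those of $\nu$. So $F$ is rectifiable. In the first case this follows from Proposition 5. In the second it follows from (K3) and $\beta_{\mu_F,2}\lesssim\beta_{\mu_F,p}$.

Cover almost all of $F$ by Lipschitz graphs, and apply the theorems of Lebesgue and Rademacher on each. For a.e. $x\in F$ we obtain a graph $\Gamma\ni x$ and a subspace $V$ such that $\mu'=\mathcal H^d|_{F\cap\Gamma}$ has positive lower density at $x$ and $\beta_{\mu',p}(x,r;x+V)\to0$. Since $\mu'\lesssim\nu$ on open sets, (c) holds at $x$.

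Choose planes $L_k$ such that $b_k=\beta_{\nu,p}(x,r_k;L_k)$ is square summable. Then $\beta_{\mu',p}(x,r_k;L_k)\to0$. Lemma 2, applied to $\mu'$, gives
$$\sup_{y\in B(x,r_k)}|\operatorname{dist}(y,L_k)-\operatorname{dist}(y,x+V)|=o(r_k).$$
Fix $s$. For large $k$, every point of $X_{V,s}(x,r_k)\setminus B(x,r_{k+1})$ is thus at distance more than $sr_k/4$ from $L_k$. By (2.1), this set has $\nu$-mass at most $C_sb_k^pr_k^d$. Hence, for large $k$,
$$\kappa_{V,s}(x,r_k)^{2/p}\lesssim\Big(\sum_{j\ge k}2^{(k-j)d}b_j^p\Big)^{2/p}\lesssim\sum_{j\ge k}2^{(k-j)d/p}b_j^2.$$
Summing over $k$ gives (e).

*Step 2: every admissible $F\subset P_d$ meets $P_a$.*

Shrink $F$ so that it lies in one of the sets (5.2). Cones are open, so Lemma 1 gives $\mu_F(X_{V,s}(x,r))=o(r^d)$ on $F$. By Lemma 4, a compact subset $F_0\subset F$ of positive measure lies on a Lipschitz graph over $V$. Proposition 6 applies to $F_0$.

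*Step 3: countably many Lipschitz graphs cover $P_c\cap P_d$.*

Fix $V$, $s$ and $\theta>0$, and put $c=(1-s)/4$. Let $Z$ be a set of diameter less than $\rho/2$ such that
$$\nu(B(x,r))\ge\theta r^d,\qquad\kappa_{V,s}(x,r)<\theta(c/2)^d\qquad(x\in Z,\ r\le\rho).$$
Countably many such sets, with varying parameters, cover $P_c\cap P_d$.

Suppose $x,y\in Z$ and $\operatorname{dist}(y-x,V)>\frac{1+s}2|y-x|$. Then $B(y,c|y-x|)\subset X_{V,s}(x,2|y-x|)$, which contradicts the two displayed bounds. So $Z$ lies on a Lipschitz graph over $V$.

*Conclusion.* By Steps 1 and 2, the Borel sets $P_b\setminus(P_c\cap P_d)$ and $P_d\setminus P_a$ have no admissible subsets. If $p\ge2$, neither does $P_J\setminus P_c$. By (K1) these sets are null. With (5.1), this shows that $P_a,P_b,P_c,P_d$ agree up to null sets, as does $P_J$ when $p\ge2$.

By Step 3 these sets are rectifiable, and in particular $\sigma$-finite. So, up to a null set, $P_b$ is a countable union of admissible sets. Step 1 then gives (e) a.e. on $P_b$. ∎

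### Proof of Corollary B

At a tangent point, $\beta_{E,\infty}\to0$, and (d) holds because small cones miss $E$. So (J) holds at a.e. tangent point.

Conversely, suppose that (J) holds at $x\in E$ and $\beta_{E,\infty}(x,r)\to0$. By (2.3), $\hat\beta_{E,p}(x,r)\lesssim\beta_{E,\infty}(x,r)$, so (b) holds. Hence (c) and (e) hold at a.e. such $x$. With $V$ as in (e), for every $s$,
$$\beta_{E,p}(x,r;x+V)^p\lesssim s^p+\kappa_{V,s}(x,r).$$
So the left side tends to $0$. Apply Lemma 2 to $x+V$ and an almost optimal plane for $\beta_{E,\infty}(x,r)$. It shows that $x+V$ is a tangent plane.

Finally, let $E$ be lower content regular and $r$ small. Suppose $y\in E\cap B(x,r/2)$ and $\operatorname{dist}(y,L)\ge\tau r$ with $\tau\le1$. The ball $B(y,\tau r/2)$ shows that $\beta_{E,p}(x,r;L)^p\gtrsim\tau^{d+p}$. So (J) implies $\beta_{E,\infty}\to0$. ∎

### Proof of Theorem C

By the density hypothesis and [Fe, 2.10.19], $\mu$ is carried by countably many admissible sets, on each of which it is comparable to $\mathcal H^d$. If the centred square function is finite a.e., Proposition 5 shows that each of these sets is rectifiable.

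Conversely, let $\mu$ be rectifiable. Let $\Gamma=g(V)$ be the graph of a 1-Lipschitz map, with notation as in Section 4, and take $s=9/10$. If $x\in\Gamma$ and $y\in X_{V,s}(x,\infty)$, then
$$\tfrac13|y-x|\le|y-g(\pi y)|\le2|y-x|.$$
Thus, for fixed $y$, all such $x$ lie at comparable distances from $y$. By Fubini's theorem and the growth of $\mathcal H^d|_\Gamma$,
$$\int_\Gamma\int_0^\infty\frac{\mu(X_{V,s}(x,r))}{r^d}\frac{dr}r\,d\mathcal H^d(x)=\frac1d\int\int_{\{x\in\Gamma:\,y\in X_{V,s}(x,\infty)\}}\frac{d\mathcal H^d(x)}{|x-y|^d}\,d\mu(y)\lesssim\mu(H).$$
Recall that $\mu\ll\mathcal H^d$, that $\mu$ is finite, and that its upper density is finite a.e. So $\mu$-almost all of $\Gamma$ is covered by countably many compact sets satisfying the hypotheses of Proposition 6 with $\nu=\mu$ and $p=2$. This proves the case $p=2$. For $p<2$, use $\hat\beta_{\mu,p}\lesssim\hat\beta_{\mu,2}$, which holds at each point of finite upper density. ∎

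## 6. The critical exponent: proof of Theorem D

### Part 1

For fixed $V$ and $\rho$, the set $\{x\in\overline E:E\cap X_{V,1/2}(x,\rho)=\emptyset\}$ is closed. Its closed subsets of diameter less than $\rho$ lie on Lipschitz graphs over $V$, and are therefore compact. Countably many such subsets $F_0$ cover the tangent points of $E$.

Fix one, and use the construction of Section 4 with $\nu=\nu_E$, $s=1/2$ and $r_{k_0-N}\le\rho$. By (4.4), $Y_Q\cap E=\emptyset$ whenever $Q$ meets $K$. Redefine $e_Q=a_Q+1$ if $Y_Q\cap E\ne\emptyset$, and $e_Q=a_Q$ otherwise. By (4.3) we still have $\sum e_Q^2|Q|<\infty$, and (4.6) holds for the corresponding $S_{i,k}$.

Fix $x=g(u)\in F$ and $k$. Let $B=B(x,r_k)$, and let $L$ be as in (4.5). Then
$$h_{k+i}\le2^{id/2}S_{i,k}(u)\ \text{ on }E\cap B,\qquad\|h_{k+i}\|_{\nu,2,B}\lesssim S_{i,k}(u).$$
For $n\ge0$ put $U_{n,k}=\sum_{i\ge0}2^{-|i-n|/2}S_{i,k}(u)$, and split the sum in (4.5) at $i=n$. Since $d/2-1\ge1/2$,
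$$\sum_{i\le n}2^{-i}h_{k+i}\le2^{n(d/2-1)}U_{n,k}\quad\text{on }E\cap B.$$
By (2.2) with $\varepsilon=1/2$,
$$\Big\|\sum_{i>n}2^{-i}h_{k+i}\Big\|_{\nu,2,B}\lesssim2^{-n}U_{n,k}.$$
So (4.5) and (2.1) give, for a large constant $C$,
$$m_L(t_n)\le2^{-nd},\qquad\text{where }t_n=C\,2^{n(d/2-1)}U_{n,k}.$$

We always have $m_L\le2^d$. If $2^{-nd}<m_L(t)\le2^{d-nd}$, then $t<t_n$. Put $\omega_n=\omega(2^{d-nd})$. Since $(d/2-1)p_*=d$ and $p_*>2$,
$$\beta_{E,\omega}(x,r_k)^2\lesssim\Big(\sum_{n\ge0}2^{-nd}\omega_n^{p_*}t_n^{p_*}\Big)^{2/p_*}\lesssim\sum_{n\ge0}\omega_n^2\,U_{n,k}^2.$$
By Cauchy–Schwarz and (4.6), $\sum_k\int U_{n,k}^2\,du$ is bounded uniformly in $n$. The hypothesis gives $\sum\omega_n^2<\infty$. Hence $\sum_k\beta_{E,\omega}(x,r_k)^2<\infty$ a.e. on $F$.

### Part 2

We place small bumps in the holes of a Sierpiński carpet of positive measure.

*The graph.* Let $N_n\ge3$ be odd integers with $\sum N_n^{-d}<\infty$, and let $\alpha_n\in(0,1]$ tend to $0$. Both sequences are chosen below. Put $\ell_0=1$ and $\ell_n=\ell_{n-1}/N_n$. Start with $[0,1]^d$. At stage $n$, divide each remaining cube into $N_n^d$ cubes of side $\ell_n$ and discard the central one, which we call a *hole* of generation $n$. The limit set $K$ has measure $\prod(1-N_n^{-d})>0$.

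Fix a smooth $\varphi:\mathbb R^d\to[0,1]$, supported in $[-\frac1{10},\frac1{10}]^d$ and equal to $1$ on $I=[-\frac1{20},\frac1{20}]^d$. On a hole of generation $n$ with centre $z$, let $f(u)=\alpha_n\ell_n\varphi((u-z)/\ell_n)$. Let $f=0$ elsewhere. The bumps have disjoint supports and $\alpha_n\to0$, so $f$ is $C^1$. Let $E$ be its graph over $[0,1]^d$. It is lower content regular, and each of its points is a tangent point.

*The effect of one bump.* Let $0<\alpha\le1$ and $v\in I$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. The $2d+1$ points $(v,\alpha)$ and $(v\pm\frac14\mathbf e_i,0)$ lie on the graph of $\alpha\varphi$. Their convex hull contains a ball of radius $2c\alpha$, with $c=c(d)>0$. So, for any hyperplane $L$, one of them is at distance more than $c\alpha$ from $L$.

Letting $v$ vary, we see that the graph points at distance more than $c\alpha$ from $L$ project onto a set that meets $[-\frac12,\frac12]^d$ in measure at least $|I|/(2d+1)$. The content of a set is at least the Lebesgue measure of its projection.

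Suppose now that $B(x,r)$ contains the graph over a hole of generation $n$. By scaling, for every $L$ we have $m_L(t)\ge c'(\ell_n/r)^d$ when $t\le c\alpha_n\ell_n/r$. Since $2+2d/p_*=d$, this gives
$$\beta_{E,\omega}(x,r)^2\gtrsim\alpha_n^2\,(\ell_n/r)^d\,\omega\big(c'(\ell_n/r)^d\big)^2.\tag{6.1}$$

*Divergence.* For a.e. $u\in K$, let $D_n(u)\ell_n$ be the sup-norm distance between the centres of the cubes of generations $n$ and $n-1$ that contain $u$. Under normalised Lebesgue measure on $K$, the successive choices of subcube are independent and uniform. So the $D_n$ are independent, take integer values $1\le D<N_n/2$, and satisfy $\mathbb P(D_n=D)\ge D^{d-1}N_n^{-d}$ in that range.

Let $x=(u,0)$. For a suitable $C=C(d)$, the ball $B(x,CD_n\ell_n)$ contains the graph over a hole of generation $n$. The intervals $[CD_n\ell_n,2CD_n\ell_n]$ are disjoint, because $2D_n\ell_n<\ell_{n-1}$. They lie in $(0,1)$ for $n\ge n_0(d)$. By (6.1),
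$$\int_0^1\beta_{E,\omega}(x,r)^2\frac{dr}r\gtrsim\sum_{n\ge n_0}\xi_n,\qquad\xi_n=\alpha_n^2D_n^{-d}\,\omega(c''D_n^{-d})^2,$$
where $c''>0$ depends only on $d$. Moreover,
$$\mathbb E\,\xi_n\ge\alpha_n^2N_n^{-d}\,\Psi(N_n),\qquad\Psi(N)=\sum_{1\le D<N/2}\frac{\omega(c''D^{-d})^2}D.$$

Since $\int_0^1\omega^2\,dm/m=\infty$, we have $\Psi(N)\to\infty$. For each $i\ge1$ choose an odd $M_i\ge3$ with $M_i^d\ge2^i$ and $\Psi(M_i)\ge4^i$. Let $(N_n,\alpha_n)=(M_i,2^{-i/2})$ on the $i$-th block of consecutive indices, of length $\lceil2^{-i}M_i^d\rceil$.

Then $\sum N_n^{-d}\le\sum_i2^{1-i}<\infty$ and $\alpha_n\to0$, as required. Each block contributes at least $1$ to $\sum\mathbb E\,\xi_n$. Independent random variables in $[0,1]$ whose means have infinite sum have infinite sum almost surely. So the square function is infinite a.e. on $K\times\{0\}$.

### The final assertions

Take $\omega\equiv1$ in part 2. Since $\beta_{E,p_*}\lesssim\beta_{E,p}$ for $p\ge p_*$, Theorem A and Corollary B fail for these $p$.

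Now let $\omega(m)=\log^{-\gamma}(e+1/m)$. The integral test holds exactly when $\gamma>1/2$, so part 2 gives failure for $\gamma\le1/2$. For $\gamma>1/2$, part 1 gives one implication of Corollary B. The other follows from Corollary B itself once we know that $\beta_{E,p}\lesssim\beta_{E,\omega}$ for $p<p_*$.

To see this, fix $q\in(p,p_*)$, and let $b$ be the value at $L$ of the expression defining $\beta_{E,\omega}$. Since $m_L$ is nonincreasing and at most $2^d$,
$$t\,m_L(t)^{1/q}\lesssim t\,m_L(t)^{1/p_*}\omega(m_L(t))\lesssim b.$$
Thus $m_L(t)\lesssim\min\{1,(b/t)^q\}$. Integrating against $t^{p-1}dt$ gives $\beta_{E,p}(x,r;L)\lesssim b$. ∎
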